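\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\sH{\mathcal{H}}
\def\sL{\mathcal{L}}
\def\sO{\mathcal{O}}
\def\sR{\mathcal{R}}
\def\bra{\langle}
\def\ket{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title{Negatively curved contact metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Blair conjectured that a contact metric manifold of dimension at least $5$ always has some positive sectional curvature.
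We give counterexamples in all these dimensions by tilting the Reeb field of a Boothby-Wang bundle over complex hyperbolic space.

We then determine the exact extent of this phenomenon.
For $a<b\le0$, an open manifold $M$ of dimension $2n+1\ge5$ has a contact metric structure with all sectional curvatures in $(a,b)$ if and only if $4b-a>3$ and $TM\cong\mathbb{R}\oplus L\oplus L$ for some vector bundle $L$.
The inequality comes from a corrected form of the conjecture: at every point some complex sectional curvature is equal to $1$.
Finally we show that a contact metric of pinched negative curvature is never complete.
\end{abstract}
\maketitle

\section{Introduction}
Every contact form has an infinite-dimensional space of associated metrics, and a classical problem is to find the restrictions on their curvature (see \cite{blairBook} for a survey).
The torus $T^3$ carries a flat associated metric.
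In dimension at least $5$, Blair \cite{blairFlat} proved that flat associated metrics do not exist even locally, and Olszak \cite{olszak} proved that the only possible constant curvature is $1$.
This led Blair to conjecture that, apart from the flat $3$-dimensional case, every contact metric manifold has some positive sectional curvature \cite[Chapter 7]{blairBook}.

Several results support the conjecture.
Rukimbira \cite{rukimbira} observed that a theorem of Zeghib \cite{zeghib} excludes strictly negative curvature on closed manifolds, and Lotta \cite{lotta} proved the conjecture for homogeneous contact metric manifolds.
Krouglov \cite{krouglov} proved it for a class of closed $3$-manifolds, but he also found a local counterexample in dimension $3$.
Blair then restated it in the dimensions where the local obstructions of \cite{blairFlat,olszak} apply \cite{blairSign}:
\begin{quote}
\emph{An associated metric on a contact manifold of dimension at least $5$ has some positive sectional curvature.}
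\end{quote}
Our first result disproves this statement, even when the underlying CR structure is integrable.
\begin{theorem*}
For every $n\ge1$ there is a contact metric manifold of dimension $2n+1$ with integrable CR structure and strictly negative sectional curvature.
\end{theorem*}

The construction resembles a scheme used by Pia for K-Engel structures \cite[Lemma 6.3 and Section 9]{pia}.
A symmetry $Z$ transverse to a hyperplane field $\ker\alpha$ becomes a Reeb field once $\alpha$ is replaced by $\alpha/\alpha(Z)$, and one gets an adapted metric by declaring $Z$ to be a unit normal.
In \cite{pia} the field $Z$ is moved inside a compact torus of isometries until it generates a Boothby-Wang fibration \cite{bw}.
We start from such a fibration and move $Z$ away from it, in the direction of a Hamiltonian vector field with a saddle point.
The saddle makes the planes containing $Z$ negatively curved, and the curvature of the base takes care of the others.

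It is then natural to ask which manifolds and which curvature bounds can occur.
For open manifolds we have a complete answer.
\begin{theorem*}
Let $M$ be an open manifold of dimension $2n+1\ge5$ and let $a<b\le0$.
Then $M$ has a contact metric structure with all sectional curvatures in $(a,b)$ if and only if
\[
4b-a>3\qquad\text{and}\qquad TM\cong\R\oplus L\oplus L
\]
for some real vector bundle $L$.
In dimension $3$ the same holds without the inequality.
\end{theorem*}
Thus in dimension at least $5$ a negatively curved contact metric can be $\delta$-pinched for every $\delta<1/4$, but never $1/4$-pinched.
The inequality is necessary because Blair's conjecture becomes true, point by point, if one allows complex planes.
\begin{theorem*}
At every point $p$ of a contact metric manifold $M$ of dimension at least $5$ there is a complex $2$-plane in $T_pM\otimes\C$ whose complex sectional curvature equals $1$.
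\end{theorem*}
This contains the results of Blair and Olszak quoted above.

Our examples are not complete.
For pinched metrics this cannot be avoided, by the following extension of the result of Zeghib and Rukimbira to non-compact manifolds.
\begin{theorem*}
A complete contact metric manifold cannot have its sectional curvature bounded between two negative constants.
\end{theorem*}
The variant of the conjecture which concerns nonpositive curvature on closed manifolds, recorded in \cite{ekm}, is a different question and we do not address it.

\subsection{Structure of the Paper}
Section~\ref{SEC_Prelim} fixes conventions and derives the condition on $TM$.
The counterexample is built in Section~\ref{SEC_BW}, and Section~\ref{SEC_Model} gives an explicit metric with the best possible curvature at one point.

Section~\ref{SEC_Pinching} deals with complex sectional curvature.
In Section~\ref{SEC_Open} we combine these results with Gromov's $h$-principle to obtain the classification, and in Section~\ref{SEC_Complete} we study completeness.

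\section{Some properties of contact metric structures}\label{SEC_Prelim}
All manifolds are smooth, connected and without boundary, and \emph{open} means non-compact.
We use the conventions $d\eta(U,V)=U\eta(V)-V\eta(U)-\eta([U,V])$ and
\[
R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]},\qquad R(U,V,U',V')=g(R(U,V)U',V').
\]
The sectional curvature of an orthonormal pair is $K(U,V)=R(U,V,V,U)$.

\begin{definition}
Let $\eta$ be a contact form on $M^{2n+1}$ with Reeb field $\xi$, and put $\sH=\ker\eta$ and $\omega=\frac12d\eta$.
A Riemannian metric $g$ is \emph{associated} with $\eta$ if $\eta=g(\xi,\cdot)$ and the endomorphism $J$ defined by $\omega=g(J\cdot,\cdot)$ satisfies $J^2=-1$ on $\sH$.
The pair $(\eta,g)$ is a \emph{contact metric structure}.
\end{definition}
This is the normalization of \cite{blairBook}, where $-J$ is called $\phi$.

\begin{remark}\label{REM_Scaling}
If $(\eta,g)$ satisfies the same conditions with $d\eta=2\eps g(J\cdot,\cdot)$ for a constant $\eps>0$, then $(\eps\eta,\eps^2g)$ is a contact metric structure.
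This rescaling does not change the sign of the curvature.
\end{remark}

The failure of $\xi$ to be Killing is measured by the symmetric endomorphism $B$ with $\sL_\xi g=2g(B\cdot,\cdot)$.
The following identities are standard \cite[Chapters 6 and 7]{blairBook}.
\begin{lemma}\label{LEM_B}
We have $B\xi=0$, $BJ=-JB$ and $\nabla\xi=J+B$.
Moreover every unit vector $v\in\sH$ satisfies
\begin{equation}\label{EQN_ReebCurvature}
K(\xi,v)+K(\xi,Jv)=2-2|Bv|^2.
\end{equation}
In particular the Reeb orbits are geodesics and $\Ric(\xi,\xi)=2n-\tr B^2$.
\begin{proof}
The equation $\sL_\xi\eta=0$ gives $B\xi=0$, and $\sL_\xi\omega=0$ gives $\sL_\xi J=-2BJ$.
Since $J^2=-1+\eta\otimes\xi$ is invariant under the Reeb flow, $B$ anticommutes with $J$.
By definition $B$ and $J$ are the symmetric and the skew part of $A=\nabla\xi$.

As $\nabla_\xi\xi=0$, we have $R(\cdot,\xi)\xi=-\nabla_\xi A-A^2$.
Both $R(\cdot,\xi)\xi$ and $A^2=J^2+B^2$ are symmetric, so $\nabla_\xi J=0$ and
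\[
K(\xi,v)=1-|Bv|^2-g((\nabla_\xi B)v,v).
\]
Now $\nabla_\xi B$ anticommutes with $J$, so the last term changes sign when $v$ is replaced by $Jv$.
\end{proof}
\end{lemma}

\begin{corollary}\label{COR_Splitting}
If $K\le0$ then $\sH=L\oplus JL$, where $L$ is a subbundle of rank $n$ and $B$ is positive definite on $L$ and negative definite on $JL$.
In particular $TM\cong\R\oplus L\oplus L$.
\begin{proof}
By Equation~\eqref{EQN_ReebCurvature} the endomorphism $B$ is invertible on $\sH$.
Let $L$ be the sum of its eigenspaces with positive eigenvalue, and use $BJ=-JB$.
\end{proof}
\end{corollary}

\section{Tilting the Reeb field of a Boothby-Wang bundle}\label{SEC_BW}
We use coordinates $(t,z)$ on $\R\times\C^n$, with $z_j=x_j+iy_j$, and we denote the Euclidean product on $\C^n$ by $\bra\cdot,\cdot\ket$.
The symmetric bilinear form
\[
\sigma(u,v)=\bra\bar u,v\ket=\re\sum_ju_jv_j
\]
has eigenvalues $\pm1$.

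All the metrics in this section and in the next one are invariant under $(t,z)\mapsto(t,-z)$.
This forces $R(\partial_t,u,v,w)=0$ at the origin for $u,v,w\in\C^n$.
If $U=s\partial_t+u$ and $V=s'\partial_t+v$, then $U\wedge V=\partial_t\wedge w+u\wedge v$ with $w=sv-s'u$.
Hence at the origin
\begin{equation}\label{EQN_Blocks}
R(U,V,V,U)=R(\partial_t,w,w,\partial_t)+R(u,v,v,u).
\end{equation}

Let $N\subset\C^n$ be the unit ball with the complex hyperbolic metric $g_N$, whose sectional curvatures lie in $[-4,-1]$ and which equals $\bra\cdot,\cdot\ket$ at $0$.
Let $\omega_N$ be its K\"ahler form and let $\alpha$ be a $U(n)$-invariant $1$-form with $d\alpha=2\omega_N$.
For $\eps>0$ the form
\[
\beta_\eps=dt+\eps\alpha
\]
is a contact connection form on $\pi:\R\times N\to N$.
The complex structure of $N$ lifts to $\sH=\ker\beta_\eps$, and the resulting CR structure is integrable because $\omega_N$ has type $(1,1)$.
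The Reeb field $\partial_t$ is Killing for the Boothby-Wang metric, so by Equation~\eqref{EQN_ReebCurvature} this metric has some positive curvature.
We keep the CR structure and change the Reeb field.

Fix $0<\lambda<1$, put $f=\lambda\sum_jx_jy_j$, and define a vector field $X$ on $N$ by $i_X\omega_N=df$.
It is odd in $z$, and $X=\lambda\bar z+O(|z|^3)$.
Denote by $X^h$ its lift to $\sH$.

\begin{lemma}\label{LEM_Tilt}
For $\eps\ge0$ consider the bundle map $P_\eps(U)=\pi_*U-\beta_\eps(U)X$, and set
\[
\eta_\eps=e^{2\eps f}\beta_\eps,\qquad g_\eps=\eta_\eps^2+e^{2\eps f}g_N(P_\eps\cdot,P_\eps\cdot).
\]
If $\eps>0$ then $(\eps\eta_\eps,\eps^2g_\eps)$ is a contact metric structure which induces the CR structure above.
\begin{proof}
We have $d\eta_\eps=2\eps e^{2\eps f}(df\wedge\beta_\eps+\omega_N)$.
Since $df(X)=0$, the contraction of $df\wedge\beta_\eps+\omega_N$ with $\partial_t+X^h$ is $-df+i_X\omega_N=0$.
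So the Reeb field of $\eta_\eps$ is
\[
Z=e^{-2\eps f}(\partial_t+X^h).
\]
It spans $\ker P_\eps$, hence $g_\eps(Z,\cdot)=\eta_\eps$.
On $\sH$ we have $g_\eps=e^{2\eps f}g_N$ and $d\eta_\eps=2\eps e^{2\eps f}\omega_N$, and we conclude by Remark~\ref{REM_Scaling}.
\end{proof}
\end{lemma}

As $\eps$ tends to $0$ the twisting of $\sH$ disappears, whereas the tilt of $Z$ survives.

\begin{theorem}\label{THM_Counterexample}
For $\eps>0$ small enough, $g_\eps$ has strictly negative sectional curvature on a neighbourhood of the origin.
\begin{proof}
The metrics $g_\eps$ depend smoothly on $\eps\ge0$, so it is enough to check that $g_0$ is negatively curved at the origin.
Let $\psi_t$ be the local flow of $X$.
The change of coordinates $(t,z)\mapsto(t,\psi_t(z))$ pulls $g_0$ back to
\[
dt^2+\psi_t^*g_N.
\]
Along the axis $z=0$ we have $\psi_t^*g_N=\sum_j(e^{2\lambda t}dx_j^2+e^{-2\lambda t}dy_j^2)$.
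Hence the level sets of $t$ have second fundamental form $\lambda\sigma$ at the origin, and their shape operator is parallel along the axis, with eigenvalues $\pm\lambda$.
The Riccati equation gives $K(\partial_t,w)=-\lambda^2$ for every unit vector $w\in\C^n$.
For $u,v\in\C^n$ orthonormal the Gauss equation gives
\[
K(u,v)=K_N(u,v)-\lambda^2\big(\sigma(u,u)\sigma(v,v)-\sigma(u,v)^2\big)\le-1+\lambda^2<0.
\]
The claim now follows from Equation~\eqref{EQN_Blocks}.
\end{proof}
\end{theorem}

\section{An optimal model}\label{SEC_Model}
We now give up CR integrability in exchange for an exact control of the curvature.
In this section
\[
\omega=\sum_jdx_j\wedge dy_j,\qquad\eta=dt+\sum_j(x_jdy_j-y_jdx_j),
\]
so that $d\eta=2\omega$, $\omega(u,v)=\bra iu,v\ket$ and $\eta=dt+\omega(z,dz)$.
Put
\[
q(u,v)=\sum_ju_jv_j,\qquad h(u,v)=\sum_ju_j\bar v_j=\bra u,v\ket-i\omega(u,v).
\]
Given $\lambda,c\in\R$, define a symmetric endomorphism $S=S(t,z)$ of the real vector space $\C^n$ by
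\[
\bra Sv,w\ket=\re\Big[\Big(2\lambda t+2i\lambda t^2-\frac{\lambda^2}{2}\sigma(z,z)\Big)q(v,w)+c\,h(v,z)h(w,z)\Big],
\]
and consider the metric
\[
g_{\lambda,c}=\eta^2+\bra e^Sdz,dz\ket.
\]
The expression in square brackets is complex bilinear in $v$ and $w$, so $S$ anticommutes with $i$.
Therefore $J=e^{-S}i$ satisfies $J^2=-1$ and $\bra e^SJv,w\ket=\omega(v,w)$, which means that $g_{\lambda,c}$ is associated with $\eta$.
Both $\eta$ and $g_{\lambda,c}$ are invariant under the action of $O(n)$ on $\C^n=\R^n\oplus i\R^n$.

\begin{lemma}\label{LEM_Model}
At the origin the curvature of $g_{\lambda,c}$ satisfies, for $u,v\in\C^n$,
\begin{align*}
R(\partial_t,v,v,\partial_t)&=(1-\lambda^2)|v|^2,\\
R(u,v,v,u)&=c\,|u\wedge v|^2+3(c-1)\,\omega(u,v)^2.
\end{align*}
\begin{proof}
For vector fields $U$ and $V$ with constant coefficients Koszul's formula yields
\begin{equation}\label{EQN_Coordinates}
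\begin{split}
R(U,V,V,U)={}&\partial_U\partial_Vg(U,V)-\tfrac12\partial_U^2g(V,V)-\tfrac12\partial_V^2g(U,U)\\
&+|\nabla_UV|^2-g(\nabla_UU,\nabla_VV).
\end{split}
\end{equation}
We have $g(\partial_t,\partial_t)=1$, $g(\partial_t,v)=\omega(z,v)$ and, up to terms of order $3$ in $(t,z)$,
\begin{align*}
g(v,w)={}&\bra v,w\ket+2\lambda t\,\sigma(v,w)+2t^2\big(\lambda^2\bra v,w\ket+\lambda\sigma(v,iw)\big)\\
&+\omega(z,v)\omega(z,w)-\frac{\lambda^2}{2}\sigma(z,z)\sigma(v,w)+c\re\big(h(v,z)h(w,z)\big).
\end{align*}
The terms of order $1$ give, at the origin,
\[
\nabla_{\partial_t}\partial_t=0,\qquad\nabla_{\partial_t}v=\lambda\bar v+iv,\qquad\nabla_uv=-\lambda\sigma(u,v)\partial_t.
\]
Hence Equation~\eqref{EQN_Coordinates} reads
\[
R(\partial_t,v,v,\partial_t)=-2\lambda^2|v|^2-2\lambda\sigma(v,iv)+|\lambda\bar v+iv|^2=(1-\lambda^2)|v|^2.
\]

Now take $U=u$ and $V=v$.
The three terms of $g$ which are quadratic in $z$ contribute to the first line of Equation~\eqref{EQN_Coordinates}, in order,
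\[
-3\,\omega(u,v)^2,\qquad\lambda^2\big(\sigma(u,u)\sigma(v,v)-\sigma(u,v)^2\big)
\]
and
\[
c\big(|u|^2|v|^2+|h(u,v)|^2-2\re(h(u,v)^2)\big)=c\big(|u\wedge v|^2+3\,\omega(u,v)^2\big).
\]
The second line of Equation~\eqref{EQN_Coordinates} cancels the second of these contributions.
\end{proof}
\end{lemma}

Together with Equation~\eqref{EQN_Blocks} this gives the following.
\begin{corollary}\label{COR_Model}
If $c=1-\lambda^2$, then every orthonormal pair $U,V$ at the origin satisfies
\[
K(U,V)=1-\lambda^2\big(1+3\,\omega(U,V)^2\big),
\]
so the sectional curvatures there fill the interval $[1-4\lambda^2,1-\lambda^2]$.
If $n=1$ and $c=1-\lambda^2/4$, then they are all equal to $1-\lambda^2$.
\end{corollary}

\section{How pinched can the curvature be?}\label{SEC_Pinching}
We extend $g$ and $R$ complex multilinearly to $TM\otimes\C$.
If $\Pi\subset T_pM\otimes\C$ is a complex $2$-plane and $Z,W$ is a unitary basis of $\Pi$, the \emph{complex sectional curvature} of $\Pi$ is
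\[
K^\C(\Pi)=R(Z,W,\bar W,\bar Z).
\]

\subsection{Some complex plane has curvature $1$}
We work on the cone $\hat M=\R_{>0}\times M$ with the metric $\hat g=dr^2+r^2g$.
Extend $J|_\sH$ to an orthogonal almost complex structure $\hat J$ by $\hat J(r\partial_r)=\xi$.
Its fundamental form $\hat\omega=\hat g(\hat J\cdot,\cdot)=\frac12d(r^2\eta)$ is closed.
The Nijenhuis tensor of $\hat J$ is the complex linear bundle map
\[
\nu:\Lambda^2T^{1,0}\hat M\to T^{0,1}\hat M,\qquad\nu(Z\wedge W)=[Z,W]^{0,1}.
\]
The next lemma is a special case of an identity of Gray for almost K\"ahler manifolds \cite{gray}.

\begin{lemma}\label{LEM_Gray}
If two vectors $Z,W$ of type $(1,0)$ at a point of $\hat M$ satisfy $\nu(Z\wedge W)=0$, then $\hat R(Z,W,\bar W,\bar Z)=0$.
\begin{proof}
Let $U,V,V'$ be vector fields of type $(1,0)$.
Comparing Koszul's formula with the formula for the exterior derivative we find
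\[
2i\,\hat g(\hat\nabla_{\bar U}V,V')=d\hat\omega(\bar U,V,V')=0.
\]
So covariant derivatives in directions of type $(0,1)$ preserve $T^{1,0}\hat M$.
By conjugation, those in directions of type $(1,0)$ preserve $T^{0,1}\hat M$.

Extend $Z$ and $W$ to fields of type $(1,0)$.
At the given point $[Z,W]$ has type $(1,0)$, so all three terms of
\[
\hat R(Z,W)\bar W=\hat\nabla_Z\hat\nabla_W\bar W-\hat\nabla_W\hat\nabla_Z\bar W-\hat\nabla_{[Z,W]}\bar W
\]
have type $(0,1)$ there.
The claim follows because $T^{0,1}\hat M$ is isotropic.
\end{proof}
\end{lemma}

\begin{theorem}\label{THM_Complex}
Let $(M^{2n+1},\eta,g)$ be a contact metric manifold with $n\ge2$.
For every $p\in M$ there is a complex $2$-plane $\Pi\subset T_pM\otimes\C$ with $K^\C(\Pi)=1$.
\begin{proof}
The form $\zeta=dr/r-i\eta$ vanishes on $T^{1,0}\hat M$ and is nowhere zero.
Its differential $-2i\omega$ has type $(1,1)$, so $\zeta([Z,W])=-d\zeta(Z,W)=0$ for all fields $Z,W$ of type $(1,0)$.
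Hence $\nu$ takes values in $T^{0,1}\hat M\cap\ker\zeta$, which has complex rank $n$.

At the point $(1,p)$ the kernel of $\nu$ therefore has codimension at most $n$.
The Grassmannian of $2$-planes in $T^{1,0}_{(1,p)}\hat M\cong\C^{n+1}$ is a projective subvariety of $\mathbb{P}(\Lambda^2\C^{n+1})$ of dimension $2n-2\ge n$, so it meets $\mathbb{P}(\ker\nu)$.
This gives linearly independent vectors $Z,W$ of type $(1,0)$ with $\nu(Z\wedge W)=0$.

Let $Z',W'$ be their projections to $T_pM\otimes\C$ along $\partial_r$.
They are linearly independent, because $\partial_r$ does not have type $(1,0)$.
After a change of basis we may suppose that they form a unitary basis of their span $\Pi$.
The curvature tensor of a cone vanishes as soon as one argument is $\partial_r$, and on $\{r=1\}$ it is the difference between $R$ and the tensor of constant curvature $1$.
So Lemma~\ref{LEM_Gray} gives
\[
0=\hat R(Z,W,\bar W,\bar Z)=K^\C(\Pi)-1.\qedhere
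\]
\end{proof}
\end{theorem}

\begin{remark}
In particular, if $n\ge2$ the curvature operator has an eigenvalue at least $1$ at every point.
For $n=1$ the Grassmannian is a single point and the dimension count fails, which leaves room for the flat structure on $T^3$.
\end{remark}

\subsection{Quarter pinching is impossible}
The passage from complex to real sectional curvatures is the one used by Hern\'andez \cite{hernandez} and by Yau and Zheng \cite{yauZheng} for K\"ahler manifolds.
We denote by $K_{\min}$ and $K_{\max}$ the extreme sectional curvatures at a point.

\begin{corollary}\label{COR_Pinching}
At every point of a contact metric manifold of dimension at least $5$ we have
\[
4K_{\max}-K_{\min}\ge3.
\]
\begin{proof}
Take $\Pi$ as in Theorem~\ref{THM_Complex}.
By the Takagi factorization of the symmetric form $g|_\Pi$, there is a unitary basis $Z,W$ of $\Pi$ such that $g(Z,W)=0$ and both $g(Z,Z)$ and $g(W,W)$ are real.
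The real and imaginary parts of $Z$ and $W$ are then pairwise orthogonal.
So we can write
\[
Z=p_1e_1+ip_2e_2,\qquad W=p_3e_3+ip_4e_4,
\]
with $e_1,\dots,e_4$ orthonormal and $p_1^2+p_2^2=p_3^2+p_4^2=1$.
The Bianchi identity gives
\[
K^\C(\Pi)=\sum_{j=1,2}\ \sum_{k=3,4}p_j^2p_k^2K(e_j,e_k)+2p_1p_2p_3p_4R(e_1,e_2,e_3,e_4).
\]
The coefficients in the sum add up to $1$, and $|2p_1p_2p_3p_4|\le\frac12$.
Berger's inequality \cite{berger} states that $|R(e_1,e_2,e_3,e_4)|\le\frac23(K_{\max}-K_{\min})$.
Hence $1\le K_{\max}+\frac13(K_{\max}-K_{\min})$.
\end{proof}
\end{corollary}

By Corollary~\ref{COR_Model} equality occurs for every value $K_{\max}\le1$.

\section{Topology of negatively curved contact metric manifolds}\label{SEC_Open}
To globalize the model of Section~\ref{SEC_Model} we use Gromov's $h$-principle for open manifolds, in the following form \cite[Section 7.2]{em}.
\begin{theorem}[Gromov]\label{THM_Gromov}
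Let $E$ be a tensor bundle over an open manifold, and let $\sR$ be an open subset of the jet space $J^rE$ which is invariant under diffeomorphisms.
If $\sR$ has a continuous section, then $E$ has a smooth section whose $r$-jet takes values in $\sR$.
\end{theorem}

Being associated is not an open condition, so we first remove it by the usual polar decomposition.
Let $\eta$ be a contact form and let $k$ be any Riemannian metric.
On $\sH$ write $\omega=k(P\cdot,\cdot)$, with $P$ skew and invertible.
Let $G(\eta,k)$ be the metric which equals $k((-P^2)^{1/2}\cdot,\cdot)$ on $\sH$ and for which $\xi$ is a unit normal to $\sH$.
It is associated with $\eta$, the complex structure being $P(-P^2)^{-1/2}$.
It depends smoothly and naturally on the $1$-jet of $(\eta,k)$, and $G(\eta,k)=k$ if $k$ is already associated with $\eta$.

\begin{theorem}\label{THM_Open}
Let $M^{2n+1}$ be an open manifold and let $a<b\le0$.
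The following are equivalent:
\begin{enumerate}
\item $M$ has a contact metric structure with all sectional curvatures in $(a,b)$;
\item $TM\cong\R\oplus L\oplus L$ for some vector bundle $L$, and either $n=1$ or $4b-a>3$.
\end{enumerate}
\begin{proof}
Corollaries~\ref{COR_Splitting} and~\ref{COR_Pinching} show that (1) implies (2).

Suppose that (2) holds.
If $n\ge2$, the inequality $4b-a>3$ allows us to choose $\lambda$ with $1-b<\lambda^2<(1-a)/4$, and we set $c=1-\lambda^2$.
If $n=1$ we choose $\lambda$ with $1-\lambda^2\in(a,b)$ and we set $c=1-\lambda^2/4$.
In both cases Corollary~\ref{COR_Model} says that the sectional curvatures of $g_{\lambda,c}$ at the origin lie in $(a,b)$.

Let $E=T^*M\oplus S^2T^*M$.
Let $\sR\subset J^3E$ consist of the jets of pairs $(\eta,k)$ such that, at the base point, $\eta$ is contact, $k$ is positive definite and all sectional curvatures of $G(\eta,k)$ lie in $(a,b)$.
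This set is open and invariant under diffeomorphisms.

A metric on $L$ reduces the structure group of $TM$ to $O(n)$, acting on $\R\oplus\R^n\oplus i\R^n$.
The model $(\eta,g_{\lambda,c})$ is $O(n)$-invariant, so it defines a contact metric structure on each vector space $T_pM$, depending smoothly on $p$.
We transport its germ at $0$ to $M$ by the exponential map $\exp_p$ of an auxiliary metric, and we take the $3$-jet at $p$.
This defines a section of $\sR$.
Theorem~\ref{THM_Gromov} now provides a pair $(\eta',k)$ on $M$, and $(\eta',G(\eta',k))$ is the required structure.
\end{proof}
\end{theorem}

\begin{example}
Every open parallelizable manifold of odd dimension at least $3$ has a negatively curved contact metric structure.
This applies to $S^2\times\R^3$, and to the complement of a point in any orientable $3$-manifold.
\end{example}

\begin{remark}
Every contact form $\eta$, on any manifold, has an associated metric which is negatively curved near a given point.
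Indeed, by Darboux's Theorem we can choose a metric $k$ which agrees near that point with $g_{\lambda,1-\lambda^2}$ for some $\lambda>1$, and then take $G(\eta,k)$.
\end{remark}

\section{Pinched examples are never complete}\label{SEC_Complete}
Suppose that $(M,\eta,g)$ is a complete contact metric manifold such that
\begin{equation}\label{EQN_Hypotheses}
\sup K<0\qquad\text{and}\qquad\inf\Ric(\xi,\xi)>-\infty.
\end{equation}
We will reach a contradiction.
As in \cite{zeghib} we view the Reeb flow $\phi_t$ as a subsystem of the geodesic flow.
We use the local product structure familiar from Anosov flows, but no recurrence is available.

Passing to the universal cover we may assume that $M$ is a Hadamard manifold.
We need the following standard facts \cite{eberleinONeill,heintzeImHof}.
\begin{itemize}
\item The ideal boundary $\partial M$ is a sphere of dimension $2n$.
Two distinct points of $\partial M$ are joined by a unique geodesic, which depends continuously on them.
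The distance between two asymptotic rays tends to $0$ after a shift of parameter.
\item For a unit vector $v$ and $w\perp v$ there is a unique Jacobi field $Y$ along the geodesic of $v$ which is bounded for $t\ge0$ and has $Y(0)=w$.
Its norm is non-increasing, and the operator $U_v:w\mapsto Y'(0)$ depends continuously on $v$.
\item The unit vector field $V_q$ pointing to $q\in\partial M$ is of class $C^1$, and $\nabla_wV_q=U_{V_q}w$ for $w\perp V_q$.
In particular $V_q$ and $\nabla V_q$ are jointly continuous in $q$ and in the point of $M$.
\end{itemize}

Let $e^-(x),e^+(x)\in\partial M$ be the endpoints of the Reeb orbit of $x$.
They depend continuously on $x$.
We identify an oriented geodesic with its pair of endpoints, so that the set of Reeb orbits is
\[
\sO=\{(e^-(x),e^+(x)):x\in M\}.
\]
Since $\xi$ is continuous, $\sO$ is closed in the space of pairs of distinct points of $\partial M$.

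\begin{lemma}\label{LEM_Disjoint}
The sets $e^-(M)$ and $e^+(M)$ are disjoint.
\begin{proof}
By Lemma~\ref{LEM_B} and~\eqref{EQN_Hypotheses} the tensor $\nabla\xi$ is bounded, so $\phi_1$ is Lipschitz.
Suppose that $e^+(x)=e^-(y)$.
After moving $y$ along its orbit we have $d(\phi_tx,\phi_{-t}y)\to0$ as $t\to\infty$.
Applying $\phi_1$ we get $d(\phi_{t+1}x,\phi_{1-t}y)\to0$, and replacing $t$ by $t-1$ we get $d(\phi_{t-1}x,\phi_{1-t}y)\to0$.
This contradicts $d(\phi_{t+1}x,\phi_{t-1}x)=2$.
\end{proof}
\end{lemma}

Let $E^s$, respectively $E^u$, be the set of $w\in\sH$ such that $|d\phi_t(w)|$ is bounded for $t\ge0$, respectively $t\le0$.
\begin{lemma}\label{LEM_Stable}
The sets $E^s$ and $E^u$ are continuous subbundles of rank $n$, and $\sH=E^s\oplus E^u$.
The map $e^+$ is constant along $C^1$ curves tangent to $\R\xi\oplus E^s$, and $e^-$ is constant along those tangent to $\R\xi\oplus E^u$.
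\begin{proof}
For $w\in\sH_x$ the field $Y(t)=d\phi_t(w)$ is a Jacobi field orthogonal to $\xi$, with $Y'=(J+B)Y$.
So $|Y|^2$ is convex and its derivative is $2g(BY,Y)$.
Let $L$ be as in Corollary~\ref{COR_Splitting}.
If $Y(T)\in JL$ for some $T>0$, it follows that $|Y|\le|w|$ on $[0,T]$.
The vectors $w$ with $Y(T)\in JL$ form an $n$-plane in $\sH_x$, and any limit of these planes as $T\to\infty$ lies in $E^s_x$.
Hence $\dim E^s_x\ge n$, and likewise $\dim E^u_x\ge n$.

In negative curvature a normal Jacobi field which is bounded on $\R$ vanishes, so $E^s_x\cap E^u_x=0$ and both dimensions equal $n$.
Moreover $E^s$ is the kernel of the continuous endomorphism $\nabla\xi-U_\xi$ of $\sH$, which has constant rank, so $E^s$ is continuous.
If $\gamma$ is a compact arc tangent to $\R\xi\oplus E^s$, the length of $\phi_t\circ\gamma$ is non-increasing in $t$, so the orbits through $\gamma$ are asymptotic.
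The statements on $E^u$ follow by reversing time.
\end{proof}
\end{lemma}

\begin{lemma}\label{LEM_Local}
Every element of $\sO$ has a neighbourhood $\mathcal{U}$ in $\sO$ such that $(p,q),(p',q')\in\mathcal{U}$ implies $(p,q')\in\sO$.
\begin{proof}
Fix a point $x$ on the given orbit and a small hypersurface through $x$ tangent to $\sH_x$.
Choose coordinates $(u,v)\in\R^n\times\R^n$ on it, centred at $x$, with $E^s_x=\R^n\times0$ and $E^u_x=0\times\R^n$.
Let $D\subset\R^n$ be a closed ball about $0$ of small radius $\rho$, and let $y=(u_0,v_0)$ and $y'$ be points of $\frac12D\times\frac12D$.

We claim that for each $u\in D$ there is exactly one $v\in D$ with $e^+(u,v)=e^+(y)$.
The distribution $\R\xi\oplus E^s$ cuts out on $D\times D$ a continuous field of graphs of linear maps $\R^n\to\R^n$, of norm less than $1/4$ if $\rho$ is small.
By Peano's Theorem the segment from $u_0$ to $u$ lifts to a curve which starts at $y$, is tangent to this field, and stays in $D\times D$.
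Lemma~\ref{LEM_Stable} then gives existence.

For uniqueness, notice that $e^+=q$ exactly where $\xi-V_q$ vanishes.
If $q=e^+(x)$, the derivative of $\xi-V_q$ at $x$ in the $v$-directions is $(\nabla\xi-U_\xi)|_{E^u_x}$, which is injective.
If $\rho$ is small, then in a chart of $M$ the $v$-derivative of $\xi-V_q$ is uniformly close to this map, on all of $D\times D$ and for all $q\in e^+(D\times D)$.
So $v\mapsto(\xi-V_q)(u,v)$ is injective on the convex set $D$, and the claim is proved.

We obtain a map $F:D\to D$ with $e^+(u,F(u))=e^+(y)$, which is continuous because its graph is compact.
In the same way there is a continuous map $F':D\to D$ with $e^-(F'(v),v)=e^-(y')$.
By Brouwer's Theorem $F'\circ F$ has a fixed point $u$, and the orbit of $(u,F(u))$ has endpoints $(e^-(y'),e^+(y))$.
We take as $\mathcal{U}$ the set of orbits which meet $\frac12D\times\frac12D$.
\end{proof}
\end{lemma}

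\begin{theorem}\label{THM_Complete}
No complete contact metric manifold satisfies~\eqref{EQN_Hypotheses}.
In particular none has its sectional curvature bounded between two negative constants.
\begin{proof}
We first show that $\sO=e^-(M)\times e^+(M)$.
Given a path $\gamma:[0,1]\to M$, consider
\[
\Sigma=\{(s,t)\in[0,1]^2:(e^-(\gamma(s)),e^+(\gamma(t)))\in\sO\}.
\]
This set contains the diagonal, and it is compact by Lemma~\ref{LEM_Disjoint} and because $\sO$ is closed.
By Lemma~\ref{LEM_Local} and compactness there is an integer $m$ with the following property: if $(s,t')$ and $(s',t)$ lie in $\Sigma$ and are at distance at most $2/m$, then $(s,t)\in\Sigma$.
Induction on $|j-k|$ now gives $(j/m,k/m)\in\Sigma$ for all $0\le j,k\le m$.
In particular $(0,1)\in\Sigma$, as required.

Next we show that $e^+(M)$ is closed.
Let $q$ lie in its closure.
The uniqueness statement in the proof of Lemma~\ref{LEM_Local} shows that $e^-$ is not constant, so there is $p\in e^-(M)$ with $p\ne q$.
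Then $(p,q)$ is a limit of elements of $\sO$, hence it lies in $\sO$ and $q\in e^+(M)$.
Similarly $e^-(M)$ is closed, so $\sO$ is compact.

Finally let $q\in\partial M$ and choose points $x_j\in M$ converging to $q$.
Along a subsequence their orbits converge to a Reeb orbit, so $x_j=\phi_{t_j}(y_j)$ with $y_j\to y$ and $t_j\to\pm\infty$.
It follows that $q=e^\pm(y)$.
Thus the sphere $\partial M$ is the disjoint union of the non-empty closed sets $e^-(M)$ and $e^+(M)$, which is impossible.
\end{proof}
\end{theorem}

We do not know whether a complete non-compact contact metric manifold can be negatively curved when the bounds~\eqref{EQN_Hypotheses} are dropped.

\end{document}
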